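\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Identifying Decision Rules When Menus Are Unobserved: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that only the aggregate choices of a population are observed, and that
the choice distribution of each decision rule is known only to lie in the core
of a convex capacity. Epstein and Patel (2024) characterize the compatible
distributions of rules by linear inequalities. Their proof cites the
mixture-linearity of the core, which is equivalent to their theorem. We prove
the theorem from the definition of convexity: raise the capacities as far as
the data allow, and one inequality shows that they have become probability
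measures. The proof uses no greedy algorithm, Choquet integral, separation
theorem, duality or induction.
\end{abstract}

\section{Introduction}

\subsection{Motivation and outline}

Consider an analyst who observes the frequencies $\lambda$ with which a
population chooses among finitely many alternatives, and who wants to learn the
share $Q(d)$ that follows each decision rule $d$. She does not see the menus.
For each set $K$ of alternatives she therefore has only a lower bound
$\nu_d(K)$ on the probability that rule $d$ picks from $K$. Any $Q$ that
explains her data must satisfy
\begin{equation}
\lambda(K)\geq\sum_d Q(d)\,\nu_d(K)\quad\text{for every }K. \label{intro}
\end{equation}
The main theorem of Epstein and Patel (2024), henceforth EP, says that
(\ref{intro}) is also sufficient when the $\nu_d$ are convex capacities.
(Definitions are in the appendix.)

EP obtain sufficiency by citing the identity
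\begin{equation}
\core\Big(\sum_d Q(d)\,\nu_d\Big)=\sum_d Q(d)\,\core(\nu_d). \label{mixture}
\end{equation}
The left side consists of the $\lambda$ that satisfy (\ref{intro}), and the
right side of those that $Q$ explains. So all the work lies in the proof of
(\ref{mixture}).

We give a proof that cites nothing about cores. Raise the lower bounds as far
as possible while keeping them convex and keeping (\ref{intro}) true. If one of
them is not yet additive, take the set with least slack in (\ref{intro}) among
those at which additivity fails. Adding half of the failure to the bound raises
it further, which is impossible. Hence the maximal bounds are probability
measures, and they explain the data. The only outside fact used is that a
continuous function attains its maximum on a nonempty compact set.

Section \ref{section-main} proves the theorem, including its four special
cases. Section \ref{section-scope} describes two other uses of the argument.

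\subsection{Related literature}

EP point out that their theorem is equivalent to the finite case of Strassen
(1965, Theorem 4). Identity (\ref{mixture}) is classical in game theory and in
combinatorial optimization; see Danilov and Koshevoy (2000), Schrijver (2003,
Ch.~44), Fujishige (2005) and Grabisch (2016, p.~156). The proper benchmarks
for this paper are its complete proofs. The two shortest that we know run as
follows.

The first rests on the greedy algorithm of Edmonds (1970) and Shapley (1971),
and has three stages. One orders the alternatives and shows, by a telescoping
sum, that the vector of marginal contributions lies in the core. One then
shows, by summation by parts, that such vectors minimize linear functions over
the core, so that the minimum is a Choquet integral and is linear in the
capacity. Finally, one passes from equal minima to equal sets by the separating
hyperplane theorem, or by describing a polytope through its vertices. None of
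these stages appears below.

The second rests on the sandwich theorem of Frank (1982), which places a
modular function between a supermodular function and a submodular function that
dominates it. That theorem can be derived from the Choquet integral (see
Lov\'{a}sz 2023, Theorem 5.1), or directly by removing one alternative at a
time. In the direct proof, one shows that the removed alternative can be given
a feasible weight, defines two reduced functions by a pointwise maximum and a
pointwise minimum, and checks that they inherit the hypotheses. A second
induction, over the rules, then yields (\ref{mixture}). Our proof needs neither
induction and no reduction lemma, since the only function it constructs is a
sum of visibly convex terms. The two older routes do give information that ours
does not, namely extreme points and integrality, but EP's theorem calls for
neither.

Two of our ingredients are borrowed. The plan of showing that an extremal
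object is additive comes from proofs of the Hahn--Banach theorem by minimal
sublinear functionals (Simons 1970). The operation that turns $\mu$ into
$K\mapsto\mu(K\cap S)+\mu(K\cup S)-\mu(S)$ is the standard restriction and
contraction used to describe faces of the core (Shapley 1971, Fujishige 2005).
What we have not seen elsewhere is the step that joins them: move halfway along
this operation, at a set $S$ of least slack.\footnote{Kindler (1986, 1988)
proves theorems of Hahn--Banach type for set functions. We have not been able
to compare his proofs with ours.}

\section{Robust identification\label{section-main}}

\subsection{Preliminaries}

We keep EP's notation. The set $X$ of alternatives and the set $\mathcal{D}$ of
decision rules are finite, and $\Delta(\cdot)$ denotes the probability measures
on a set. The data are $\lambda\in\Delta(X)$. For each rule $d$, the nonempty
set $C_d\subset X$ contains the alternatives that $d$ picks from at least one
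relevant menu. Menus play no other role. Inequalities between set functions are
understood to hold at every set.

\subsection{Rationalization}

For each $d$, a set $\mathcal{R}_d\subset\Delta(C_d)$ lists the choice
distributions that the analyst considers possible. A measure
$Q\in\Delta(\mathcal{D})$ \emph{rationalizes $\lambda$ given}
$\{\mathcal{R}_d\}$ if
\begin{equation}
\lambda=\sum_{d\in\mathcal{D}}Q(d)\,\rho_d
\quad\text{for some }\rho_d\in\mathcal{R}_d,\ d\in\mathcal{D}. \label{Rat}
\end{equation}
EP single out four specifications.

\medskip

\noindent\textbf{Complete ignorance}: $\mathcal{R}_d=\Delta(C_d)$.

\medskip

\noindent$\epsilon$-\textbf{contamination}:
$\mathcal{R}_d=(1-\epsilon)\widehat{\rho}_d+\epsilon\Delta(C_d)$, where
$\widehat{\rho}_d\in\Delta(C_d)$ and $0\leq\epsilon\leq1$.

\medskip

\noindent\textbf{Variation neighborhood}: Given $P_d\in\Delta(C_d)$ and
$\epsilon>0$,
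\[
\mathcal{R}_d=\{p\in\Delta(C_d):|p(K)-P_d(K)|\leq\epsilon
\text{ for all }K\subset C_d\}.
\]
EP print a strict inequality here. Example 2 shows that their theorem requires
the weak one, and also settles the strict case.

\medskip

\noindent\textbf{Interval belief}:
$\mathcal{R}_d=\{p\in\Delta(C_d):p_{d\ast}\leq p\leq p_d^{\ast}\}$, where
$p_{d\ast}\leq p_d^{\ast}$ are measures on $C_d$ with
$0<p_{d\ast}(C_d)<1<p_d^{\ast}(C_d)$. Put $\beta_d=p_d^{\ast}(C_d)-1$.

\subsection{A characterization}

The following is EP's Theorem 2.1.

\begin{thm}
\label{thm-main}
For each $d$, let $\mathcal{R}_d=\core(\nu_d)$, where $\nu_d$ is a convex
capacity on $C_d$. A measure $Q\in\Delta(\mathcal{D})$ rationalizes $\lambda$
given $\{\mathcal{R}_d\}$ if and only if
\begin{equation}
\lambda(K)\geq\sum_{d\in\mathcal{D}}Q(d)\,\nu_d(K\cap C_d)
\quad\text{for all }K\subset X. \label{dominate}
\end{equation}
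The four specifications satisfy the hypothesis, with the following values at
$K\subset C_d$:
\[
\begin{array}{ll}
\text{ignorance} & \nu_d(K)=\mathbf{1}_{K=C_d},\\[3pt]
\text{contamination} & \nu_d(K)=(1-\epsilon)\widehat{\rho}_d(K)
   +\epsilon\mathbf{1}_{K=C_d},\\[3pt]
\text{variation} & \nu_d(K)=\max\{P_d(K)-\epsilon,0\}\text{ if }K\neq C_d,
   \quad\nu_d(C_d)=1,\\[3pt]
\text{interval} & \nu_d(K)=\max\{p_{d\ast}(K),\,p_d^{\ast}(K)-\beta_d\}.
\end{array}
\]
\end{thm}

\noindent\textbf{Proof:} View $\nu_d$ as a convex capacity on $X$ by setting
$\nu_d(K)=\nu_d(K\cap C_d)$. Necessity follows by averaging the inequalities
$\rho_d\geq\nu_d$.

For sufficiency, consider the families $(\mu_d)$ of convex capacities on $X$
such that
\begin{equation}
\mu_d\geq\nu_d\ \text{ for all }d,\qquad
s:=\lambda-\sum_d Q(d)\,\mu_d\geq0. \label{feasible}
\end{equation}
They form a compact set, which contains $(\nu_d)$ by (\ref{dominate}). Fix one
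that maximizes $\sum_{d,K}\mu_d(K)$, and put
\[
g_d(S,K)=\mu_d(S\cup K)+\mu_d(S\cap K)-\mu_d(S)-\mu_d(K).
\]
Each $g_d$ is symmetric and nonnegative. Since $\lambda$ is additive,
\begin{equation}
\sum_d Q(d)\,g_d(S,K)=s(S)+s(K)-s(S\cup K)-s(S\cap K)\leq s(S)+s(K).
\label{key}
\end{equation}

Suppose that some $g_d$ is not identically zero. Among the sets $S$ with
$g_d(S,\cdot)\not\equiv0$, choose one with least $s(S)$. If $g_d(S,K)>0$, then
by symmetry $K$ was also a candidate, so $s(S)\leq s(K)$, and (\ref{key}) gives
\begin{equation}
\tfrac12\,Q(d)\,g_d(S,K)\leq s(K). \label{half}
\end{equation}
This holds also if $g_d(S,K)=0$. Now replace $\mu_d$ by
\[
\mu_d'(K)=\mu_d(K)+\tfrac12\,g_d(S,K)
=\tfrac12\big[\mu_d(K)+\mu_d(S\cup K)+\mu_d(S\cap K)-\mu_d(S)\big].
\]
Each term in the bracket is monotone and convex in $K$, because the maps
$K\mapsto S\cup K$ and $K\mapsto S\cap K$ preserve unions and intersections.
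Also $\mu_d'(\varnothing)=0$ and $\mu_d'(X)=1$. So $\mu_d'$ is a convex
capacity. The new family satisfies (\ref{feasible}), by (\ref{half}), and has a
strictly larger sum, a contradiction.

Hence every $g_d$ vanishes. Thus $\mu_d$ is a probability measure dominating
$\nu_d$, that is, $\mu_d\in\mathcal{R}_d$. Then $s$ is a nonnegative measure
with $s(X)=0$. So $s=0$, which is (\ref{Rat}). This proves the equivalence.

\medskip

It remains to treat the four specifications. The listed functions are convex
capacities, being instances of (\ref{form}) in the appendix. To find their
cores, let $p\in\Delta(C_d)$. Under ignorance, $p\geq\nu_d$ always holds. Under
contamination, it says that $p-(1-\epsilon)\widehat{\rho}_d$ is a nonnegative
measure, necessarily of mass $\epsilon$. For the variation neighborhood, it
says that $P_d(K)-p(K)\leq\epsilon$ for all $K$, and taking complements makes
this bound two-sided. For interval beliefs, it says that $p\geq p_{d\ast}$ and
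that $p(K)\geq1-p_d^{\ast}(C_d\setminus K)$ for all $K$; by taking complements,
the latter is $p\leq p_d^{\ast}$. In each case
$\core(\nu_d)=\mathcal{R}_d$.\hfill$\blacksquare$

\medskip

\noindent\textbf{Remark:} The proof does not assume that convex capacities have
nonempty cores. Nor does it divide by $Q(d)$, so it supplies a member of
$\mathcal{R}_d$ even for rules of weight zero.

\medskip

The first example illustrates the replacement step. The second concerns the
definition of the variation neighborhood.

\medskip

\noindent\textbf{Example 1 (the factor one half)}: Let $X=\{a,b,c\}$,
$C_1=\{a,b\}$ and $C_2=\{b,c\}$, with complete ignorance. Take
$Q=(\frac12,\frac12)$ and $\lambda=(\frac14,\frac12,\frac14)$, and apply the
step to $\mu_d=\nu_d$. The sets $S$ with $g_1(S,\cdot)\not\equiv0$ are $\{a\}$
and $\{b,c\}$, with slack $\frac14$, and $\{b\}$ and $\{a,c\}$, with slack
$\frac12$. Choosing $S=\{a\}$ gives
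\[
\mu_1'(K)=\tfrac12\,\nu_1(K)+\tfrac12\,\mathbf{1}_{b\in K}.
\]
Half of those who follow rule 1 are now assigned to $b$, and the other half
remain unassigned. This exhausts the slack at $\{b,c\}$, so the factor
$\frac12$ in the proof cannot be increased.

\medskip

\noindent\textbf{Example 2 (open neighborhoods)}: Take a single rule, with
$X=C_d=\{a,b\}$, $P_d=(\frac12,\frac12)$ and $\epsilon=\frac14$. Then
$\lambda=(\frac34,\frac14)$ satisfies (\ref{dominate}), but its distance from
$P_d$ is exactly $\epsilon$. The equivalence therefore fails if the
neighborhoods are open. The correct statement for that case follows from the
theorem. Finitely many distances are all below $\epsilon$ exactly when they are
all at most some $\epsilon'\in(0,\epsilon)$. So $Q$ rationalizes $\lambda$
given the open neighborhoods if and only if (\ref{dominate}) holds with some
such $\epsilon'$ in place of $\epsilon$.

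\section{Concluding illustrations of scope\label{section-scope}}

The same argument covers two neighboring statements. The first is a consequence
of Frank's sandwich theorem and (\ref{mixture}), and the second is the
real-valued form of the sandwich theorem itself.

\subsection{Imprecise data}

Suppose that the analyst has only an upper bound $u$ on the choice frequencies,
where $u$ is a submodular capacity. There exist $\rho_d\in\core(\nu_d)$ with
$\sum_dQ(d)\rho_d\leq u$ if and only if $\sum_dQ(d)\nu_d\leq u$. Necessity is
clear. For sufficiency, put $u$ in place of $\lambda$ in (\ref{feasible}). The
equality in (\ref{key}) becomes ``$\leq$,'' which is all that was used to show
that the maximal $\mu_d$ are probability measures. Take $\rho_d=\mu_d$.

\subsection{The sandwich theorem}

Let $\nu\leq u$ be real functions on $2^X$, with $\nu$ supermodular and $u$
submodular. Among the supermodular $\mu$ with $\nu\leq\mu\leq u$, take one that
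maximizes $\sum_K\mu(K)$. Apply the replacement step with a single rule and
$s=u-\mu$, omitting the checks of monotonicity and normalization. It shows that
$\mu$ is modular.

\appendix

\section{Appendix: Basic facts about capacities}

A real function $\nu$ on the subsets of a finite set $X$ is \emph{convex}, or
\emph{supermodular}, if
\begin{equation}
\nu(K\cup L)+\nu(K\cap L)\geq\nu(K)+\nu(L)\quad\text{for all }K,L\subset X.
\label{super}
\end{equation}
It is \emph{submodular} if the reverse inequality always holds, and
\emph{modular} if equality always holds. It is a \emph{capacity} if it is
monotone with $\nu(\varnothing)=0$ and $\nu(X)=1$. A modular capacity is
additive on disjoint sets, and hence is a probability measure. The convex
capacities form a compact set, since they are defined by weak linear
inequalities on finitely many numbers in $[0,1]$. The \emph{core} of a capacity
is
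\[
\core(\nu)=\{p\in\Delta(X):p\geq\nu\}.
\]

If $\nu$ is a convex capacity on $C\subset X$, then $K\mapsto\nu(K\cap C)$ is a
convex capacity on $X$, because intersecting with $C$ preserves unions and
intersections. Any probability measure dominating it gives $C$ probability one,
so the two capacities have the same core.

Finally, let $\ell$ and $m$ be nonnegative measures on a nonempty finite set
$C$, and let $\gamma,\theta\geq0$. Then
\begin{equation}
\nu(K)=\ell(K)+\max\{m(K)-\gamma,0\}+\theta\,\mathbf{1}_{K=C},
\qquad K\subset C, \label{form}
\end{equation}
is monotone and vanishes at $\varnothing$. It is convex because each term is.
The first term is additive. The other two are nonnegative and monotone, so each
satisfies (\ref{super}) whenever it vanishes at $K$ or at $L$. If the third is
positive at both, then $K=L=C$ and (\ref{super}) is trivial. If the second is
positive at both, then its values there add up to
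\[
\big(m(K\cup L)-\gamma\big)+\big(m(K\cap L)-\gamma\big),
\]
which is at most the sum of its values at $K\cup L$ and $K\cap L$.

The functions in Theorem \ref{thm-main} equal $1$ at $C=C_d$, and they have the
form (\ref{form}) with the following parameters:
\[
\begin{array}{l|cccc}
 & \ell & m & \gamma & \theta\\ \hline
\text{ignorance} & 0 & 0 & 0 & 1\\
\text{contamination} & (1-\epsilon)\widehat{\rho}_d & 0 & 0 & \epsilon\\
\text{variation} & 0 & P_d & \epsilon & \min\{\epsilon,1\}\\
\text{interval} & p_{d\ast} & p_d^{\ast}-p_{d\ast} & \beta_d & 0
\end{array}
\]

\end{document}
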